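\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\KL}{\mathbb{L}}
\newcommand{\fuk}{\mathfrak{Fuk}}
\newcommand{\bdy}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ovl}{\overline}

\title{Squared Dehn twists and a sphere of holomorphic strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Siegel's theorems on the fragility of squared Dehn twists in twisted and bulk deformed Fukaya categories. The relevant holomorphic strips are found in closed form. Those passing through a given point make up a sphere, and they sweep out the homology class of the Lagrangian about which one twists.
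\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every framed Lagrangian sphere $S$ in a symplectic manifold $M^{2n}$ has a Dehn twist $\tau_S$. For even $n$ the square $\tau_S^2$ acts trivially on homology, yet Floer theory can often tell it apart from the identity \cite{Sei97,Sei00}. Seidel also noticed that in dimension four the distinction is fragile: it tends to disappear when the symplectic form is perturbed so that $S$ acquires nonzero area. Siegel \cite{Sie} found a version of this phenomenon for Fukaya categories, valid in every dimension divisible by four, and applied it to the subflexible Weinstein manifolds of \cite{MS}. Our purpose is to give a simpler proof of his two main theorems.

Throughout, $L$ and $S$ are Lagrangian spheres in a Liouville domain $(M^{2n},\theta)$ with a single, transverse, intersection point, and $L'$ is any Lagrangian Hamiltonian isotopic to $\tau_S^2L$. The deformed categories below are recalled in \S\ref{sec:fuk}.

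\begin{thm}[{\cite[Theorem 1.1]{Sie}}]\label{thm:twisted}
Suppose that $n=2$ and that $\Omega$ is a closed real two-form with $\int_L\Omega=0$ and $\int_S\Omega\neq0$. Then $L$ and $L'$ are quasi-isomorphic in $\fuk_\Omega(M,\theta)$, although they are not in $\fuk(M,\theta)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{Sie}}]\label{thm:bulk}
Suppose that $n\geq4$ is even and that $\mho$ is a smooth $n$-cycle in $(M,\bdy M)$ which avoids $L\cup L'$ and has intersection number $\mho\cdot S\neq0$. Then $L$ and $L'$ are quasi-isomorphic in $\fuk_\mho(M,\theta)$, although they are not in $\fuk(M,\theta)$.
\end{thm}

\noindent The positive assertions refer to the natural grading of $L'$, and the negative ones hold for all gradings. The cycle must avoid $L'$ in order for $L'$ to be an object of $\fuk_\mho$; see Remark \ref{rmk:disjoint}.

Both theorems come from one geometric fact, Proposition \ref{prop:main}. The Floer complex of $(L,L')$ can be given just two generators, and then \emph{the strips through a suitable point of $L$ form an $(n-2)$-sphere which sweeps out the class $[S]$}. For $n=2$ this gives two strips with different $\Omega$-weights. For $n\geq4$ it gives a family which meets the cycle $\pm\,\mho\cdot S$ times.

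Like Siegel, we start from a pair of matching spheres in the $A_2$ Milnor fibre, an example going back to Maydanskiy \cite{May}, and we finish with a quasi-isomorphism criterion. The simplification lies in between. In \cite[\S5, \S6.2]{Sie} a Lefschetz fibration is deformed into a fibre connected sum, and its sections are obtained from Seidel's gluing theorem and model computation \cite{Sei03}. They are then intersected with a perturbed thimble, with transversality checked in coordinates. Here no fibration is deformed or glued. Division by a square root produces all of the strips at once, symmetry makes them regular, and a homotopy identifies the class they sweep out. Apart from the definition of the categories, we take nothing from \cite{Sie} on trust.

Several ingredients are borrowed. The expression $c\beta+\bar c$ in Lemma \ref{lem:strips}, which we rederive, is the one in Seidel's model computation \cite[Lemma 2.16]{Sei03}. Curves in four-dimensional conic fibrations have been classified by similar complex analysis in \cite{Aur,LM,Als}. Deducing regularity from a group action follows Evans--Lekili \cite{EL} and Vianna \cite{Via}. The criterion in \S\ref{subsec:criterion} is a form of \cite[Propositions 6.1 and 6.2]{Sie}, whose idempotent argument is due to Keating \cite{Kea}; we include a proof. The negative assertions are well known, and we obtain them by a grading argument in the style of \cite{Sei00}.

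In \S\ref{sec:fuk} we fix notation for the three Fukaya categories. In \S\ref{sec:strips} we find the strips, and in \S\ref{sec:twists} we deduce the theorems.

\section*{Conventions}
These agree with \cite{Sie}.
\begin{itemize}
\item We assume $c_1(M)=0$ and $n\geq2$. Lagrangian spheres lie in the interior of $M$, are automatically exact, and carry gradings and $Pin$ structures. Dehn twists are right-handed.
\item The category $\fuk$ is defined over any field.
\item The category $\fuk_\Omega$ is defined over a field $\K$ with an injective homomorphism $\R\to\K^*$, written $r\mapsto T^r$.
\item The category $\fuk_\mho$ is defined over $\KL=\KL_0[\hbar,\hbar^{-1}]$, where $\KL_0$ is a field of characteristic zero and $|\hbar|=2-n$.
\end{itemize}

\section{Fukaya categories}\label{sec:fuk}

\subsection{Floer strips}
We use the framework of \cite{Sei08}. Put $Z=\R\times[0,1]$. Given a Floer datum $(H,J)$ for a pair $(K_0,K_1)$, the complex $CF(K_0,K_1)$ is generated by the Hamiltonian chords from $K_0$ to $K_1$. A Floer strip $u\colon Z\to M$ sends $\R\times\{j\}$ to $K_j$. It has an input $x_+$ at $s=+\infty$, an output $x_-$ at $s=-\infty$, and index $|x_-|-|x_+|$. Reversing time gives a datum for $(K_1,K_0)$, whose chords $x^\vee$ have degree $n-|x|$.

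\subsection{B-fields and bulk deformations}
An object of $\fuk_\Omega$ is a Lagrangian brane $K$ together with a primitive $\nu$ of $\Omega|_K$ \cite[\S3.1, Remark 3.2]{Sie}. Branes which avoid the support of $\Omega$ are included by taking $\nu=0$. Each polygon is counted with the weight $T^{E(u)}$, where
\[
E(u)=\int u^*\Omega-\int_{\bdy}u^*\nu
\]
and each boundary arc uses the primitive belonging to its label. By Stokes' theorem $E$ is constant in families with fixed asymptotics, and it is additive under gluing. The choice of primitives will play no role.

An object of $\fuk_\mho$ is a Lagrangian brane disjoint from $\mho$ \cite[\S4.1]{Sie}. The operations are $\mu^k_\mho=\sum_{q\geq0}\hbar^q\mu^k_q$. Here $q!\,\mu^k_q$ counts polygons with $q$ interior marked points constrained to $\mho$, so $\mu^k_q$ has degree $2-k+q(n-2)$. The perturbation data depend on the marked points.

\subsection{Auxiliary choices}\label{subsec:choices}
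It is part of the construction of these categories that quasi-isomorphism of objects does not depend on the Floer and perturbation data (compare \cite[\S10a]{Sei08}). On surfaces whose whole boundary is labelled by one Lagrangian $K$, the data are chosen so that solutions stay in a small Weinstein neighbourhood of $K$. This is possible by the integrated maximum principle \cite[Lemma 7.2]{AS}, and we call such data \emph{confined}.

The neighbourhood misses $\mho$, and $\Omega$ is exact on it. Hence $HF(K,K)$ is unaffected by either deformation. For a sphere it is the ring $\Lambda[f]/(f^2)$, where $|f|=n$ and $\Lambda$ is the coefficient ring.

\section{Strips between matching spheres}\label{sec:strips}

Let $P$ be a family of Floer strips for $(L,L')$, all with the same input and output, parametrized by $S^{n-2}$. Adding the limiting chords turns $P$ into a map $S^{n-1}\times[0,1]\to M$, where $S^{n-1}$ is the suspension of $S^{n-2}$. The two boundary spheres bound discs in $L$ and $L'$. Attaching these discs gives a class $[P]\in H_n(M;\Z)$, well defined up to sign and up to multiples of $[L]$ and $[L']$. The goal of this section is:

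\begin{prop}\label{prop:main}
There are a regular Floer datum for $(L,L')$ and a point $p\in L$ such that:
\begin{enumerate}
\item there are exactly two chords $a$ and $b$, neither starts at $p$, and $|a|-|b|=2n-2$;
\item on the space of parametrized strips with input $b$ and output $a$, the map $u\mapsto u(0,0)$ has $p$ as a regular value, and its fibre $P$ is diffeomorphic to $S^{n-2}$;
\item $[P]=\pm[S]$ modulo $[L]$ and $[L']$.
\end{enumerate}
\end{prop}

\subsection{The basics}
Put $h(w)=w^3-w$ and
\[
X=\{(z,w)\in\C^n\times\C : z\cdot z=h(w)\},
\]
where $z\cdot z=\sum z_j^2$. Give $X$ its complex structure and the symplectic form $d\theta_X$, where $\theta_X=\frac12\operatorname{Im}(\bar z\cdot dz+\bar w\,dw)$. The group $O(n)$ acts on $z$. An embedded path $\gamma$ which meets the roots of $h$ exactly at its endpoints has a \emph{matching sphere} \cite[\S6]{KS}
\[
L_\gamma=\{(z,w) : w\in\gamma,\ z\in\sqrt{h(w)}\,S^{n-1}\},\qquad S^{n-1}\subset\R^n .
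\]
It is Lagrangian, because on it
\begin{equation}\label{eq:form}
\theta_X=\tfrac14|h|\,d\arg h+\tfrac12\operatorname{Im}(\bar w\,dw),
\end{equation}
which is pulled back from $\gamma$.

Let $\gamma_0=[-1,0]$. For small $\delta>0$, let $\gamma_1$ be the polygonal path through
\[
-1,\quad -1-i\delta,\quad 1+\delta-i\delta,\quad 1+\delta+i\delta,\quad i\delta,\quad 0,
\]
with its four intermediate corners rounded (Figure \ref{fig}). The two paths bound a closed bigon $B$ which contains $1$ in its interior. Its angles are $\pi/2$ at $-1$ and $3\pi/2$ at $0$. Write $L_j=L_{\gamma_j}$, and for now let $S$ denote $L_{[0,1]}$. The spheres $L_0$ and $L_1$ meet transversely in two points, $a$ over $0$ and $b$ over $-1$. Each of them meets $S$ transversely, at $a$ only.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.6]
\fill[gray!15,rounded corners=4pt] (-1,0)--(-1,-.25)--(1.25,-.25)--(1.25,.25)--(0,.25)--(0,0);
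\draw[thick,rounded corners=4pt] (-1,0)--(-1,-.25)--(1.25,-.25)--(1.25,.25)--(0,.25)--(0,0);
\draw[thick] (-1,0)--(0,0);
\draw[dashed] (0,0)--(1,0);
\fill (-1,0) circle (.02); \fill (0,0) circle (.02); \fill (1,0) circle (.02);
\node[above] at (-1,0) {$-1$}; \node[below] at (0,0) {$0$}; \node[below] at (1,0) {$1$};
\node[above] at (-.5,0) {$\gamma_0$}; \node[above] at (.6,.25) {$\gamma_1$};
\node at (-.5,-.13) {$B$};
\end{tikzpicture}
\caption{The bigon $B$. The sphere $S$ lies over the dashed segment.}\label{fig}
\end{figure}

As $r\to0$, the open sets
\[
N_r=\{(z,w)\in X : \operatorname{dist}(w,[-1,1])<r,\ |z|^2-|h(w)|<r\}
\]
form a neighbourhood basis of $L_0\cup S$. The next lemma is standard \cite[\S6]{KS}. We recall the proof because we need the isotopy to be local.

\begin{lemma}\label{lem:twist}
Let $\delta<r/2$, and give $S$ its $O(n)$-equivariant framing. If $\tau_S$ is supported close enough to $S$, then $\tau_S^2L_0$ is Lagrangian isotopic to $L_1$ within $N_r$.
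\end{lemma}
\begin{proof}
Define $\tau_S$ using an equivariant Weinstein chart. It then commutes with $O(n)$, so it preserves the curve $C=\{z_2=\dots=z_n=0\}$ fixed by $O(n-1)$. On $C$ it is the classical Dehn twist about the circle $C\cap S$. Under the branched double cover $w\colon C\to\C$ this descends to the anticlockwise half twist about $[0,1]$. Since $L_\gamma$ is the $O(n)$-orbit of the preimage of $\gamma$ in $C$, the sphere $\tau_S^2L_0$ is the matching sphere of the image of $\gamma_0$ under a full twist. That path is isotopic to $\gamma_1$ through paths within distance less than $r$ of $[-1,1]$, and their matching spheres lie in $N_r$.
\end{proof}

\subsection{Solving for the strips}
Let $w_0\colon Z\to B\setminus\{0,-1\}$ be a conformal identification which sends the ends $-\infty,+\infty$ to $0,-1$. It takes $\R\times\{j\}$ to $\gamma_j$. Let $\beta$ be the Riemann map from $B$ to the closed unit disc with $\beta(1)=0$ and $\beta(w_0(0,0))=1$. The quotient $h/\beta$ vanishes only at the two corners, so
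\[
h=\beta g^2
\]
for a function $g$ which is continuous on $B$ and holomorphic inside.

\begin{lemma}\label{lem:strips}
Up to translation, the holomorphic strips in $X$ for $(L_0,L_1)$ with input $b$ and output $a$ are exactly the maps $u=(z,w)$ given by
\begin{equation}\label{eq:strips}
w=w_0,\qquad z=g(w)\big(c\,\beta(w)+\bar c\big),\qquad c=\tfrac12(e+ie'),
\end{equation}
where $(e,e')$ is an orthonormal pair in $\R^n$. Their common area tends to $0$ with $\delta$.
\end{lemma}
\begin{proof}
Let $u=(z,w)$ be such a strip. The boundary values of $w$ wind once around $B$. By the argument principle, $w$ maps the interior of $Z$ bijectively to that of $B$. After a translation, $w=w_0$.

Put $v=z/g$ and regard it as a function of $\beta$ on the unit disc. The equation of $X$ and the boundary conditions become
\[
v\cdot v=\beta,\qquad\qquad v=\beta\bar v\quad\text{for }|\beta|=1,
\]
away from the two points $\beta_*$ which correspond to the corners. The reflection formula $v(\beta)=\beta\,\ovl{v(1/\bar\beta)}$ therefore extends $v$ holomorphically to the plane minus these two points, with at most linear growth at infinity.

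At a corner of angle $\vartheta$, the size of $g$ is comparable to $|\beta-\beta_*|^{\vartheta/2\pi}$. Since $z$ is bounded and $\vartheta\leq3\pi/2$, we have $v=O(|\beta-\beta_*|^{-3/4})$, so both singularities are removable. Hence $v$ is affine, and the boundary condition gives $v=c\beta+\bar c$. The equation $v\cdot v=\beta$ says that $c\cdot c=0$ and $|c|^2=\frac12$, which means that $(e,e')$ is orthonormal. Conversely, \eqref{eq:strips} satisfies all the conditions, and has the right limits because $g$ vanishes at the corners.

By \eqref{eq:form} and Stokes' theorem, the area is the integral over $B$ of $1+|h'|^2/(4|h|)$. This function is locally integrable, and the area of $B$ tends to zero.
\end{proof}

\begin{lemma}\label{lem:regular}
These strips are regular and have index $2n-2$. Evaluation at $(0,0)$ is a submersion from their moduli space to $L_0$.
\end{lemma}
\begin{proof}
The linearized operator is the Dolbeault operator on $u^*TX$. Its kernel contains $\bdy_su$ and the infinitesimal rotations $(Az,0)$ for $A\in\mathfrak{so}(n)$. At each point of $\R\times\{0\}$ these sections span $TL_0$: the rotations span the directions along the fibre sphere, and $\bdy_sw\neq0$.

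An element of the cokernel is a holomorphic section $\sigma$ of the complex dual of $u^*TX$ which decays at both ends and is real on $TL_j$ along the boundary. If $\xi$ is in the kernel, then $\sigma(\xi)$ is a holomorphic function on $Z$ which is real on $\bdy Z$ and tends to $0$ at the ends. So it is zero. Thus $\sigma$ vanishes along $\R\times\{0\}$, and hence everywhere.

This proves regularity, and the same spanning property shows that evaluation is a submersion. The index is the dimension of the moduli space. Translations contribute $1$ and orthonormal pairs contribute $2n-3$.
\end{proof}

\subsection{The class swept out}
Fix a unit vector $e$, and let $p\in L_0$ be the point $(g(w)e,w)$ with $w=w_0(0,0)$. The strips with $u(0,0)=p$ are those in \eqref{eq:strips} with this $e$. They are parametrized by $e'$ in the unit sphere $S^{n-2}\subset e^\perp$, and together they form the map
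\[
F\colon S^{n-2}\times B\to X,\qquad F(e',w)=\big(g\,(c\beta+\bar c),\,w\big).
\]

\begin{lemma}\label{lem:class}
If the image of $F$ lies in $N_r$, then $F$ represents $\pm[S]$ in $H_n(N_r,L_0\cup L_1)$.
\end{lemma}
\begin{proof}
For $\lambda\in[0,1]$ put $\kappa=1-\lambda+\lambda|\beta|^{1/2}$ and
\[
F_\lambda(e',w)=\big(g\,(c\beta/\kappa+\bar c\kappa),\,w\big).
\]
This is continuous because $|\beta|/\kappa\leq|\beta|^{1/2}$. It takes values in $X$, and it is independent of $\lambda$ over $\bdy B$. It stays in $N_r$, since $|z|^2-|h|=\frac12|g|^2(\kappa-|\beta|/\kappa)^2$ decreases with $\lambda$. So we may replace $F=F_0$ by $F_1$.

Write $\beta=\rho^2e^{2i\varphi}$ with $\rho\in[0,1]$ and $\varphi\in[0,\pi]$. Then
\[
F_1=(g\,\rho e^{i\varphi}x,\,w),\qquad x=(\cos\varphi)\,e-(\sin\varphi)\,e'.
\]
Now $(\rho,\varphi,e')$ are also spherical coordinates for the point $y=\rho x$ of the unit ball $D^n$. Up to sign, $F_1$ therefore represents the same class\footnote{Both maps come from one map on $[0,1]\times[0,\pi]\times S^{n-2}$, whose faces other than $\rho=1$ go to a single arc. Since $n\geq2$, adding this arc to $L_0\cup L_1$ induces an injection on relative $H_n$.} as
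\[
G\colon(D^n,\bdy D^n)\to(N_r,L_0\cup L_1),\qquad
G(y)=\Big(g(w)\,\rho e^{i\varphi}\frac{y}{|y|},\,w\Big),\quad \beta(w)=\rho^2e^{2i\varphi},
\]
where $\rho(y)=|y|$ and $\varphi(y)$ is the angle between $y$ and $e$.

This formula defines a map of pairs for \emph{any} continuous functions $\rho\colon D^n\to[0,1]$ and $\varphi\colon D^n\setminus\{0\}\to\R$ with $\rho(0)=0$ and $\rho|_{\bdy D^n}=1$. Such pairs $(\rho,\varphi)$ form a convex set, so all the resulting maps are homotopic. Choose $\rho$ and $\varphi$ to be functions of $|y|$ with $\rho^2e^{2i\varphi}=\beta(1-|y|)$. Then $G$ sends $\bdy D^n$ to $a$, and maps the open ball homeomorphically onto $S\setminus\{a\}$.
\end{proof}

\subsection{From the model to $M$}\label{subsec:implant}
\begin{proof}[Proof of Proposition \ref{prop:main}]
We use the Weinstein theorem for two Lagrangian spheres meeting transversely in one point: any two such configurations have symplectomorphic neighbourhoods, and the framing of one sphere can be preserved. (Take a Weinstein chart along $S$ in which $L$ is a cotangent fibre, and extend it along $L$.) For small $r$ we may thus regard a neighbourhood of $\ovl{N}_{3r}$ as a subset of $M$, with $L_0=L$ and with the two meanings of $S$ agreeing. Choose a compatible almost complex structure $J$ on $M$ which is that of $X$ on $N_{3r}$ and is the reference structure near $\bdy M$.

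There is a $d>0$ such that every ball of radius $d$ in $\C^{n+1}$ centred on $\bdy N_{2r}$ meets $X$ only in $N_{3r}\setminus\ovl{N}_r$. A holomorphic strip, in $X$ or in $M$, which has its boundary and limits in $N_r$ and leaves $N_{2r}$ passes through the centre of such a ball. By the monotonicity inequality for complex curves, its area is at least $\pi d^2$.

Choose $\delta<r/2$ so that the strips of Lemma \ref{lem:strips} have area $A<\pi d^2$. They then lie in $N_{2r}$, and so are strips in $M$. By exactness, the area of a strip in $M$ is determined by its limits. Every strip in $M$ with input $b$ and output $a$ thus has area $A$, lies in $N_{2r}$, and appears in Lemma \ref{lem:strips}. Any other strip would have area $0$ or $-A$, so there are no others except the two constant ones, which are regular.

Lemma \ref{lem:regular} now gives (1) and (2) for the pair $(L_0,L_1)$ with the datum $(0,J)$. Lemma \ref{lem:class} gives (3), because the kernel of $H_n(M)\to H_n(M,L_0\cup L_1)$ is spanned by $[L_0]$ and $[L_1]$.

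Finally, Lagrangian isotopies of $n$-spheres are Hamiltonian for $n\geq2$. So Lemma \ref{lem:twist} provides a Hamiltonian isotopy $\psi_t$, supported in the interior of $M$, with $\psi_0=\mathrm{id}$ and $\psi_1(L_1)=L'$. As Floer datum for $(L,L')$ take its Hamiltonian together with $J_t=(\psi_t)_*J$. The Floer strips are then the maps $\psi_t(u(s,t))$, where $u$ is a $J$-holomorphic strip for $(L_0,L_1)$. This correspondence preserves regularity, indices and evaluation at $(0,0)$. It changes the capped family only by a homotopy, so it preserves $[P]$ as well.
\end{proof}

\section{Squared Dehn twists in the deformed categories}\label{sec:twists}

\subsection{A quasi-isomorphism criterion}\label{subsec:criterion}

\begin{prop}\label{prop:criterion}
Take a Floer datum and a point $p$ satisfying (1) and (2) of Proposition \ref{prop:main}, and grade $L'$ so that $|b|=0$. Suppose that $L$ and $L'$ are objects of the category in question. They are quasi-isomorphic
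\begin{itemize}
\item[(i)] in $\fuk_\Omega(M,\theta)$, if $n=2$ and $\int_{[P]}\Omega\neq0$;
\item[(ii)] in $\fuk_\mho(M,\theta)$, if $n\geq4$ is even and $[P]\cdot\mho\neq0$.
\end{itemize}
\end{prop}

\begin{proof}
Use the reversed datum for $(L',L)$. All of $a,b,a^\vee,b^\vee$ have even degree, so they are cocycles. It suffices to show that $[a^\vee]\cdot[b]$ is invertible in $HF(L,L)$. For then $[b]$ has a left inverse $x$, and $[b]\cdot x$ is a nonzero idempotent of $HF(L',L')\cong\Lambda[f]/(f^2)$, hence the unit.

Invertibility depends only on the coefficient of the unit. In case (i), put $y=\mu^2_\Omega(a^\vee,b)$. In case (ii), $\mu^2_q(a^\vee,b)$ has degree $(q-1)(n-2)$, so only $q=1$ contributes to that coefficient, and we put $y=\mu^2_1(a^\vee,b)$. In both cases $y$ is a degree zero cocycle in $CF(L,L)$, over $\K$ or $\KL_0$ respectively. We must show that it is not exact.

Let $\e$ be the degree zero chain map from $CF(L,L)$ to the ground field which counts discs with boundary on $L$, one input puncture, and a boundary marked point sent to $p$. We use confined data, and in case (i) the weights $T^E$. We will show that $\e(y)\neq0$.

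Gluing this disc to the output of the triangle with inputs $a^\vee$ and $b$ gives a disc with two punctures and one boundary marked point. Identify it with $Z$, marked at $(0,0)$, so that the input $a^\vee$ becomes the output $a$. Choose a generic path of perturbation data on $Z$, indexed by $\ell\in[0,\infty)$. At $\ell=0$ it is the Floer datum, and for large $\ell$ it is obtained by gluing with a neck of length $\ell$.

\emph{Case (i).} The solutions $(\ell,u)$ with $u(0,0)=p$ form a one-manifold. No strip can break off at an end of $Z$, because it would have index $2$ and leave a piece of expected dimension $-1$. So the boundary of the compactified one-manifold consists of $P=\{u_+,u_-\}$ and the configurations counted by $\e(y)$. Therefore
\[
\e(y)=\pm T^{E(u_+)}\pm T^{E(u_-)}.
\]
By Stokes' theorem, $E(u_+)-E(u_-)=\pm\int_{[P]}\Omega\neq0$. Injectivity of $r\mapsto T^r$ implies $T^r\neq\pm1$ for $r\neq0$, so $\e(y)\neq0$ whatever the signs are.

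\emph{Case (ii).} Add an interior point $\zeta\in Z$ and the constraint $u(\zeta)\in\mho$. The data may now depend on $\zeta$. At $\ell=0$ they are still the Floer datum, and at $\ell=\infty$, with $\zeta$ on the triangle, they are the data defining $\mu^2_1$ and $\e$. For small $\ell$ we move $\mho$ slightly, away from $L\cup L'$, so that at $\ell=0$ it misses both chords and is transverse to the evaluation map $P\times Z\to M$. The solutions $(\ell,\zeta,u)$ form a manifold of dimension $3+(2n-2)-n-n=1$. We examine the ways in which it can degenerate.

First, $\zeta$ may approach $\bdy Z$. The data defining $\mu_1^2$ then stretch a neck and split off a disc containing $\zeta$, whereas the Floer datum does not. We interpolate between these two behaviours as $\ell$ decreases, by moving $\zeta$ to the boundary of the split-off disc and then shortening the neck. In every such limit, $\zeta$ lies either on the boundary or on a component with a single Lagrangian label. The latter also holds if $\ell=\infty$ and $\zeta$ lies on the neck or on the disc defining $\e$. We use confined data on all these components. Since $\mho$ avoids $L\cup L'$, the constraint cannot hold in any of these limits.

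Second, strips may break off at the ends of $Z$. Every piece then has index $0$ or $\pm(2n-2)$, and these add up to $2n-2$. A nonconstant strip without constraints has positive index. So does a piece carrying a constraint. Otherwise its expected dimension, including the parameters, would be at most $1-n$, $2-n$ or $3-2n$, according as it carries $(0,0)$, $\zeta$ or both. Hence there is only one piece, and no breaking occurs.

The remaining boundary points are the configurations counted by $\e(y)$, and the pairs $(u,\zeta)\in P\times Z$ with $u(\zeta)\in\mho$. Since $P$ is connected, the signed number of these pairs is, up to an overall sign, the intersection number of $P\times Z$ with $\mho$. The capping discs miss $\mho$, so $\e(y)=\pm[P]\cdot\mho$. This is nonzero in $\KL_0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:twisted} and \ref{thm:bulk}}
As $n$ is even, the Picard--Lefschetz formula gives $[L']=\pm[L]$. In Theorem \ref{thm:twisted}, $\Omega$ is therefore exact on both spheres, and Proposition \ref{prop:main} gives $\int_{[P]}\Omega=\pm\int_S\Omega\neq0$. In Theorem \ref{thm:bulk} it gives $[P]\cdot\mho=\pm S\cdot\mho\neq0$. The positive assertions now follow from Proposition \ref{prop:criterion}.

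In the undeformed category we may replace $L'$ by $L_1$. Choose any gradings. Suppose that graded Lagrangians $K,K'$, with phase functions $\alpha_K,\alpha_{K'}$, meet at a point where $TK'=e^{i\pi\eta}TK$ with $0<\eta<1$. The degree of that point in $CF(K,K')$ is
\[
\alpha_{K'}-\alpha_K+n(1-\eta)
\]
(see \cite[\S2d]{Sei00} or \cite[\S11]{Sei08}). In the coordinates $z$ at $a$, the matching sphere of a path leaving $0$ in the direction $e^{i\phi}$ has tangent space $ie^{i\phi/2}\R^n$. The values of $\eta$ for $(S,L_0)$, $(S,L_1)$ and $(L_0,L_1)$ are thus $\frac12$, $\frac14$ and $\frac34$. Let $x_j$ be the generator of the one-dimensional space $HF(S,L_j)$. Then
\begin{equation}\label{eq:degrees}
|x_1|-|x_0|=\alpha_{L_1}-\alpha_{L_0}+\tfrac n4=|a|.
\end{equation}
A quasi-isomorphism $L_0\simeq L_1$ would force $|a|=0$, and hence $|b|=2-2n$. But $b$ is nonzero in $HF(L_0,L_1)$ for parity reasons, whereas $HF(L_0,L_0)\cong H^*(S^n)$ vanishes in negative degrees. This contradiction completes the proof. \qed

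\begin{remark}
By \eqref{eq:degrees}, the grading with $|b|=0$ is the one for which $|x_1|-|x_0|=2n-2$. Since the graded Dehn twist sends $S$ to $S[1-n]$ \cite[\S5]{Sei00}, this is the natural grading of $\tau_S^2L$.
\end{remark}

\begin{remark}\label{rmk:disjoint}
In \cite[Theorem 1.2]{Sie} the cycle is assumed to avoid $L$ and to meet $S$ once transversely. It must also be kept off $\tau_S^2L$ for the statement to make sense, and the proof there passes to a homologous cycle. Such a cycle always exists. We have $\mho\cdot L_1=\pm\,\mho\cdot L=0$, so after a perturbation the intersections of $\mho$ with $L_1$ come in pairs of opposite sign. They can be removed by attaching tubes along arcs in the connected manifold $L_1\setminus\{a,b\}$, which creates no intersections with $L$ or $S$. Theorem \ref{thm:bulk} applies to this choice of cycle and representative, and to every other choice for which both spheres are objects.
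\end{remark}

\end{document}
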